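# The pseudodifferential calculus on a groupoid from one integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nistor, Weinstein and Xu proved that the invariant, uniformly supported classical pseudodifferential operators on a groupoid with corners form a filtered algebra. We give a short proof that quotes no theorem about pseudodifferential operators. In homogeneous coordinates on frequency space, being a classical symbol is a smoothness condition, and a frequency shift is a linear map. The composition theorem then reduces to differentiation under an integral sign. The same integral yields the description of kernels, the principal symbol sequence and the Poisson bracket formula.

## 1. The theorem

We use the definitions of [NWX], with the numbering of its 1997 version. Let $G\rightrightarrows M$ be an almost differentiable groupoid with domain and range maps $d,r$. Thus $G$ and $M$ are Hausdorff manifolds with corners, the structure maps are smooth, and $d$ is a submersion whose fibres $G_x$ are $n$-manifolds without boundary. Let $E$ be a vector bundle on $M$.

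We take $n\ge1$ constant. This loses nothing, since $n$ is locally constant and constant on orbits. For $n=0$ the operators are smooth families of matrices and there is nothing to prove.

**Charts.** A *chart* is an open set $V\subset G$ with a diffeomorphism $V\cong U\times W$, $g\mapsto(x,y)$, where $x=d(g)$, together with a trivialisation of $r^*E$ on $V$. Here $U\subset M$ and $W\subset\mathbb R^n$ are open. Charts cover $G$. As in [NWX, Definition 6], $W$ need not be connected.

**Symbols.** For a manifold with corners $Z$, let $S^m(Z)$ be the space of matrix-valued *classical* symbols. These are the smooth functions $a(s,\xi)$ on $Z\times\mathbb R^n$ for which there are smooth $a_{m-j}$, homogeneous of degree $m-j$ for $|\xi|\ge1$, such that
$$\partial_s^\alpha\partial_\xi^\beta\Big(a-\sum_{j<N}a_{m-j}\Big)=O\big((1+|\xi|)^{m-N-|\beta|}\big)$$
for all $\alpha,\beta,N$, locally uniformly in $s$. The subspace $S_c^m(Z)$ consists of the symbols with compact support in $s$.

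The frequency measures $d\xi,d\eta,d\theta$ include the factor $(2\pi)^{-n}$. For $a\in S^m(V)$ and $u\in C_c^\infty(W)$, put
$$\operatorname{Op}(a)_xu(y)=\int e^{iy\cdot\xi}a(x,y,\xi)\hat u(\xi)\,d\xi .$$

**Operators.** A family $P$ of continuous linear maps $P_x:C_c^\infty(G_x;r^*E)\to C^\infty(G_x;r^*E)$ is called:

* *differentiable of order $m$* if, for every chart $V$ and $\phi\in C_c^\infty(V)$, we have $\phi P\phi=\operatorname{Op}(a)$ for some $a\in S^m(V)$;
* *invariant* if $P_{r(g)}U_g=U_gP_{d(g)}$ for all $g$, where $(U_gu)(\gamma)=u(\gamma g)$;
* *uniformly supported* if some compact $C\subset G$ satisfies $\operatorname{supp}P_xu\subset C\cdot\operatorname{supp}u$ for all $x,u$.

Let $\Psi^m$ be the space of families with all three properties. For $P\in\Psi^m$, the smallest such $C$ is the reduced support $\operatorname{supp}_\mu P$ of [NWX]. Each $P_x$ is a classical pseudodifferential operator, because any two points of a fibre lie in one chart (Lemma 4).

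The main theorem of [NWX], its Theorem 1, is the following.

> **Theorem A.** $\Psi^m\Psi^{m'}\subset\Psi^{m+m'}$. Hence $\Psi^\infty=\bigcup_{m\in\mathbb Z}\Psi^m$ is a filtered algebra, and $\Psi^{-\infty}=\bigcap_m\Psi^m$ is a two-sided ideal.

Sections 3 and 4 contain the whole proof. Section 5 derives the rest of the calculus from the same lemmas, namely Theorems 6–8 and Propositions 2 and 5 of [NWX].

## 2. Earlier proofs and what is new

Theorem A is due to Nistor–Weinstein–Xu and, independently for Lie groupoids, to Monthubert–Pierrot [MP]. Both follow Connes' work on foliations [Co]. I know of two kinds of proof.

**Reduction to the Euclidean calculus.** In [NWX], regularizing families are split off from both factors and the resulting cases are treated in turn. The argument ends by quoting the composition theorem for smooth families on $\mathbb R^n$. The conormal formulation [AS, LMV, DS2] has the same analytic core: the product theorem in [AS, §1.3] also ends with this reduction. Recent work such as [Na] quotes the calculus.

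The standard proofs of the Euclidean theorem [KN; H3, §18.1; Ta] expand the composite symbol to every order and show that each remainder lies in the right symbol class. Classicality is then obtained by regrouping homogeneous terms.

**A change of definition.** Composition is immediate for operators defined by testing against all nonlinear phases [H1], or through the tangent groupoid ([vEY], building on [DS1]). Theorem A then needs a separate theorem identifying the new class with the classical one. In the first case this takes expansions with nonlinear phases. In the second, the identification for symbols is the first main theorem of [CY], proved using a Borel-type summation.

**What is new.** The statements are known. The proof rests on two simplifications.

1. We homogenise the symbols *inside* the composition integral (Lemma 2). One crude polynomial bound then shows directly that the composite is classical, with all parameters. The composite is never expanded, so there are no remainders to estimate and no series to sum or regroup.
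2. We enlarge the chart to contain the intermediate point of the composition (Lemma 4). Near and distant interactions then obey the same formula, and the regularizing cases disappear.

The proof of Theorem A therefore works with the original definition. It uses no stationary phase, adjoints, pseudolocality, coordinate invariance or auxiliary groupoid. Taylor's formula occurs only in Lemma 1, to restate the definition of a single symbol. Section 5 also dispenses with the invariant connections and exponential maps of [NWX].

**Borrowed ideas.** Lemma 1 is the known description of classical symbols by radial compactification, on which affine maps act smoothly [Me, Wu]; [CY] gives a variant. The composition integral goes back to [KN], and testing on oscillating functions to [H1]. Section 5 uses Kuranishi's substitution [H2, §2.1], and treats kernels fibre by fibre as in [LMV]. I have not found the resulting proof in the literature.

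## 3. One integral

Let $H=(\mathbb R^n\times[0,\infty))\setminus\{0\}$, with coordinates $(\xi,h)$.

**Lemma 1.** *A smooth function $a$ on $Z\times\mathbb R^n$ lies in $S^m(Z)$ if and only if*
$$\tilde a(s,\xi,h)=h^ma(s,\xi/h),\qquad h>0,$$
*extends smoothly to $Z\times H$. In that case the principal symbol is $\sigma_m(a)=\tilde a|_{h=0}$. It vanishes exactly when $a\in S^{m-1}(Z)$.*

*Proof.* The function $\tilde a$ is homogeneous of degree $m$ in $(\xi,h)$. So only the smoothness at $h=0$ of its restriction $f(s,\omega,h)$ to $|\omega|=1$ is in question.

In the coordinates $\xi=\omega/h$, the vector fields $|\xi|\partial_{\xi_k}$ span the same module over $C^\infty(S^{n-1})$ as $h\partial_h$ and the vector fields of the sphere. Hence $a$ is classical exactly when there are smooth $f_j(s,\omega)$ with the following property: for every $N$, the function $f-\sum_{j<N}h^jf_j$ and all its derivatives by $\partial_s,\partial_\omega,h\partial_h$ are $O(h^N)$, locally uniformly in $s$.

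If $f$ is smooth, this is Taylor's formula. Conversely, take $N=k$ and apply $h^k\partial_h^k$, which is a polynomial in $h\partial_h$. This shows that every $\partial_s^\alpha\partial_\omega^\beta\partial_h^kf$ is locally bounded near $h=0$. So $f$ extends smoothly.

Finally, $\tilde a$ vanishes at $h=0$ exactly when $\tilde a/h$ is smooth. ∎

In particular, being classical is a local condition on $Z$.

**Lemma 2.** *Let $a\in S^m(Z\times\mathbb R^n)$ and $b\in S^l(Z\times\mathbb R^n)$, with parameters $(s,z)$. Suppose that, locally in $s$, one of them vanishes for $z$ outside a compact set. Then*
$$c(s,\xi)=\int\Big(\int e^{-iz\cdot\eta}\,a(s,z,\xi+\eta)\,b(s,z,\xi)\,dz\Big)d\eta \tag{1}$$
*belongs to $S^{m+l}(Z)$, and*
$$\tilde c(s,\xi,h)=\int\Big(\int e^{-iz\cdot\eta}\,\tilde a(s,z,\xi+h\eta,h)\,\tilde b(s,z,\xi,h)\,dz\Big)d\eta. \tag{2}$$
*In particular, $\sigma_{m+l}(c)=\sigma_m(a)\sigma_l(b)|_{z=0}$.*

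*Proof.* For $h>0$, formula (2) is (1) evaluated at $\xi/h$ and multiplied by $h^{m+l}$. By Lemma 1 it suffices to show that the right side of (2) is smooth on $Z\times H$. Let $s$, $z$ and $v=(\xi,h)\in H$ range over compact sets.

The shear $\Lambda_\eta v=(\xi+h\eta,h)$ preserves $H$. Both $\Lambda_\eta$ and its inverse $\Lambda_{-\eta}$ have norm at most $1+|\eta|$, so
$$|\Lambda_\eta v|^{\pm1}=O(1+|\eta|).$$
A derivative of $\tilde a$ of order $j$ in $v$, and of any order in $(s,z)$, is homogeneous of degree $m-j$. It is bounded on the closed unit hemisphere, so at $\Lambda_\eta v$ it is $O((1+|\eta|)^{|m|+j})$.

By the chain rule, every derivative of $\tilde a(s,z,\Lambda_\eta v)\,\tilde b(s,z,v)$ of order at most $j$ in $v$ is therefore
$$O\big((1+|\eta|)^{|m|+2j}\big).$$
The exponent does not depend on the number of derivatives in $z$. Integration by parts in $z$ thus shows that the inner integral in (2), and each of its derivatives in $(s,v)$, decreases rapidly in $\eta$. So we may differentiate under the outer integral arbitrarily often.

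The last assertion is Fourier inversion at $h=0$. ∎

## 4. Proof of Theorem A

For a family $P$, a chart $V$ and $b\in S_c^l(V)$, define a function on $V\times\mathbb R^n$ by
$$P^Vb=e^{-iy\cdot\xi}\,P_x\big(e^{iy\cdot\xi}b\big).$$
Here $e^{iy\cdot\xi}b$ is extended by zero outside $V$, and $P_x$ acts on its columns.

**Lemma 3.**

(a) *If $P$ is differentiable of order $m$, then $P^VS_c^l(V)\subset S^{m+l}(V)$.*

(b) *If $P^V\phi\in S^m(V)$ for all charts $V$ and all $\phi\in C_c^\infty(V)$, then $P$ is differentiable of order $m$.*

*Proof.* (a) Choose $\phi\in C_c^\infty(V)$ equal to $1$ on the support of $b$ and near a given point of $V$. Write $\phi P\phi=\operatorname{Op}(a)$. Near that point, translating the variables in the definition of $\operatorname{Op}(a)$ gives
$$P^Vb\,(x,y,\xi)=\int\Big(\int e^{-iz\cdot\eta}\,a(x,y,\xi+\eta)\,b(x,y+z,\xi)\,dz\Big)d\eta. \tag{3}$$
Now apply Lemma 2.

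(b) Apply $\phi P$ to the integral $\phi u=\int e^{iy\cdot\xi}\phi\,\hat u(\xi)\,d\xi$, which converges in $C_c^\infty(W)$. This gives $\phi P\phi=\operatorname{Op}(\phi\,P^V\phi)$. ∎

**Lemma 4.** *Let $V'=U'\times W'$ be a relatively compact subchart of $V=U\times W$. Every $g\in G$ with $d(g)\in U'$ lies in a chart $U_g\times W_g$ with $U_g\subset U'$ and $W_g\supset W'$ that agrees with $V$ on $U_g\times W'$.*

*Proof.* If $g\in V$, take $U'\times W$. Otherwise $g$ lies outside the closure of $V'$. So it has a chart $U_g\times W''$ disjoint from $V'$, with $U_g\subset U'$ and $W''$ bounded. Translate $W''$ away from $W'$ and put $W_g=W'\cup W''$. ∎

**Proof of Theorem A.** Let $P\in\Psi^m$ and $Q\in\Psi^{m'}$, with compact sets $C_P,C_Q$ as in the support condition. The family $PQ=(P_xQ_x)$ is invariant, and it is uniformly supported with the compact set $C_PC_Q$. By Lemma 3(b), it remains to show that $(PQ)^V\phi$ is classical of order $m+m'$ near any given $g_0\in V$.

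Put $x_0=d(g_0)$. Choose a relatively compact subchart $V'$ containing $g_0$ and $\operatorname{supp}\phi$. All the sections $Q_x(e^{iy\cdot\xi}\phi)$ are supported in the compact set $K=C_Q\cdot\operatorname{supp}\phi$.

Cover $K\cap G_{x_0}$ by finitely many charts $V_j$ from Lemma 4. Choose $\psi_j\in C_c^\infty(V_j)$ with sum $1$ on a neighbourhood of $K\cap G_{x_0}$. By compactness, $\sum\psi_j=1$ on $K\cap G_x$ for all $x$ near $x_0$.

Multiplying $\phi$ by a cutoff in $x$ equal to $1$ near $x_0$ changes nothing near $g_0$. So we may assume that $\phi\in C_c^\infty(V_j)$ for every $j$. Inserting $\sum\psi_j$ between $P$ and $Q$ gives, near $g_0$,
$$(PQ)^V\phi=\sum_jP^{V_j}\big(\psi_j\,Q^{V_j}\phi\big). \tag{4}$$
By Lemma 3(a), $\psi_jQ^{V_j}\phi\in S_c^{m'}(V_j)$. By Lemma 3(a) again, the $j$-th summand lies in $S^{m+m'}(V_j)$. ∎

The differentiability of $PQ$ used only charts and the existence of $K$. So the argument also composes properly supported families, including those on local groupoids.

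## 5. Kernels and symbols

Call a chart *centred* if the units over $U$ are its points $(x,0)$. Let $I^m$ be the space of families $\kappa$ of distributions $\kappa_x:C_c^\infty(G_x;r^*E)\to E_x$ with the following properties.

* **(K1)** The closure $\operatorname{supp}\kappa$ of the union of their supports is compact.
* **(K2)** On $G\setminus M$, the family is given by a fibre density with values in $\operatorname{Hom}(r^*E,d^*E)$, smooth in all variables.
* **(K3)** Every unit lies in a centred chart in which $\kappa_x(u)=\int a(x,\theta)\hat u(\theta)\,d\theta$ for some $a\in S^m(U)$.

For $P\in\Psi^m$, put $\kappa_x^P(u)=(P_xu)(x)$. The reduced kernel $k_P$ of [NWX] is $\kappa^P$ pulled back by inversion.

Let $A=\bigcup_xT_xG_x$ be the Lie algebroid, and let $\mathcal D$ be its density bundle. Let $\Sigma^m$ be the space of smooth $\operatorname{End}E$-valued functions on $A^*\setminus0$ that are homogeneous of degree $m$ and vanish outside a compact part of $M$. This is the quotient $\mathcal S_c^m/\mathcal S_c^{m-1}$ of [NWX].

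> **Theorem B.**
>
> (i) The map $P\mapsto\kappa^P$ is a bijection $\Psi^m\to I^m$, and $\operatorname{supp}k_P=\operatorname{supp}_\mu P$. The formula in (K3) holds on every relatively compact centred subchart of every centred chart.
>
> (ii) The map $P\mapsto k_P$ is an isomorphism of $\Psi^{-\infty}$ onto the convolution algebra $C_c^\infty(G;\operatorname{Hom}(d^*E,r^*E)\otimes d^*\mathcal D)$.
>
> (iii) The principal symbols of the $P_x$ at the units define an exact sequence
> $$0\to\Psi^{m-1}\to\Psi^m\xrightarrow{\ \sigma_m\ }\Sigma^m\to0 .$$
> In (K3) we have $\sigma_m(P)=\sigma_m(a)$. Moreover $\sigma_{m+m'}(PQ)=\sigma_m(P)\sigma_{m'}(Q)$.
>
> (iv) If $E$ is the trivial line bundle, then $\sigma_{m+m'-1}([P,Q])=-i\{\sigma_m(P),\sigma_{m'}(Q)\}$ for the Lie–Poisson bracket on $A^*$.

The bracket is normalised by $\{X,Y\}=[X,Y]$, $\{X,f\}=Xf$ and $\{f,f'\}=0$, for $X,Y\in\Gamma(A)$ and $f,f'\in C^\infty(M)$. The factor $-i$ is suppressed in [NWX].

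We need two elementary facts about Fourier transforms.

**(F1)** For $a\in S^m(Z)$, the distribution $k(s,y)=\int e^{-iy\cdot\theta}a(s,\theta)\,d\theta$ is smooth in $(s,y)$ where $y\neq0$. It is $C^j$ everywhere if $m<-n-j$. Indeed, $y^\alpha k$ is the transform of $(-i\partial_\theta)^\alpha a$, and that integral can be differentiated $j$ times once $|\alpha|>m+n+j$.

**(F2)** Suppose a smooth function of $(s,z)$ has compact support in $z$, locally in $s$. Then its Fourier transform in $z$ lies in every $S^m(Z)$, by integration by parts.

### Step 1. From operators to kernels

Evaluating the invariance relation at the unit $r(g)$ gives
$$(Pu)(g)=\kappa_{r(g)}(U_gu),\qquad\kappa=\kappa^P. \tag{5}$$
So $\kappa^P$ determines $P$. By (5), a compact set $C$ satisfies the support condition exactly when $C\supset(\operatorname{supp}\kappa)^{-1}$. This gives (K1) and the statement about supports.

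Let $V'$ be a relatively compact centred subchart of a centred chart. Take $\phi=1$ on $V'$ and write $\phi P\phi=\operatorname{Op}(a)$. Then (K3) holds on $V'$ with the symbol $a(x,0,\theta)$.

By Lemma 4, every point of $G$ lies in such a $V'$. So (F1) gives (K2).

### Step 2. From kernels to operators

Given $\kappa\in I^m$, define $P$ by (5). It is uniformly supported, and it is invariant because $U_gU_{g'}=U_{gg'}$. We show that $P^V\phi$ is classical near any $g_0\in V$.

For $g=(x,y)$ near $g_0$, parametrise part of $G_{r(g)}$ by $z\mapsto(x,y+z)g^{-1}$. Only $z=0$ gives a unit. By (5), $P^V\phi(g,\xi)$ is the value of $\kappa_{r(g)}$ on the function $e^{iz\cdot\xi}\phi(x,y+z)$.

Split this function using a cutoff $\chi(z)$ of small support, equal to $1$ near $0$. By (K2) and (F2), the part with $1-\chi$ contributes a symbol of every order. Write the other part as $e^{iz\cdot\xi}\beta(g,z)$.

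On a small ball containing $\operatorname{supp}\chi$, the point $(x,y+z)g^{-1}$ lies in a chart from (K3). Let $w=f(g,z)$ be its fibre coordinate there. Since $f(g,0)=0$,
$$f(g,z)=T(g,z)z,\qquad T(g,z)=\int_0^1(\partial_zf)(g,tz)\,dt.$$
The matrix $T(g,0)$ is the inverse of the differential $dR_g$ of right translation. So $T$ is invertible if the ball is small.

Substitute first $w=f(g,z)$ and then $\theta=T^{-\top}(\xi+\eta)$. The remaining contribution becomes
$$\int\Big(\int e^{-iw\cdot\theta}a(r(g),\theta)\,e^{iz\cdot\xi}\beta\,dw\Big)d\theta
=\int\Big(\int e^{-iz\cdot\eta}a'(g,z,\xi+\eta)\,dz\Big)d\eta, \tag{6}$$
where
$$a'(g,z,\xi)=a\big(r(g),T^{-\top}\xi\big)\,\beta(g,z)\,\frac{|\det\partial_zf|}{|\det T|}.$$

The second substitution needs Fubini's theorem. That theorem applies if $a$ is replaced by $\rho(\varepsilon\theta)a$, where $\rho\in C_c^\infty(\mathbb R^n)$ equals $1$ near $0$. These symbols satisfy the order $m$ estimates uniformly for $0<\varepsilon\le1$. Integration by parts therefore makes both inner integrals rapidly decreasing, uniformly in $\varepsilon$. Letting $\varepsilon\to0$ proves (6).

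The symbol $a'$ is classical by Lemma 1, because $(\xi,h)\mapsto(T^{-\top}\xi,h)$ preserves $H$. Lemma 2 with $b=1$ now gives $P^V\phi\in S^m(V)$, and
$$\sigma_m(P^V\phi)=\phi\cdot\big(\sigma_m(a)\circ\Phi\big),\qquad \Phi(g,\xi)=(dR_g)^\top\xi\in A^*_{r(g)}. \tag{7}$$

We have suppressed the smooth matrix $\Theta(g,z)$ relating the two trivialisations of $r^*E$. It replaces $a'$ by $\Theta(g,0)^{-1}a'\,\Theta(g,z)$. This changes neither the argument nor (7), read in $\operatorname{End}E_{r(g)}$.

The calculation in Lemma 3(b) needs only that $u\mapsto(Pu)(g)$ is a distribution. So $\phi P\phi=\operatorname{Op}(\phi P^V\phi)$ in every chart. Since any two points of a fibre share a chart, a partition of unity shows that $P_x$ is continuous into $C^\infty$. Hence $P\in\Psi^m$, which proves (i).

### Step 3. The residual ideal

By (i), (F1) and (F2), we have $P\in\Psi^{-\infty}$ exactly when $\kappa^P$ is smooth and compactly supported. In that case (5) reads
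$$(Pu)(g)=\int_{G_{d(g)}}k_P(g\gamma^{-1})\,u(\gamma).$$
Composing two such operators gives $k_{PQ}(g)=\int_{G_{d(g)}}k_P(g\gamma^{-1})k_Q(\gamma)$. This proves (ii).

### Step 4. The symbol sequence

Take $\phi=1$ near $g$ in (7). The left side does not depend on the representation (K3), and the right side does not depend on $V$. So the $\sigma_m(a)$ patch together to an element $\sigma_m(P)\in\Sigma^m$, and the principal symbol of $P_x$ in any chart is $\sigma_m(P)\circ\Phi$.

By Lemma 1 and (i), the kernel of $\sigma_m$ is $\Psi^{m-1}$.

For surjectivity, a partition of unity on $M$ reduces us to $p\in\Sigma^m$ supported over the base of a centred chart. Choose $\chi\in C_c^\infty(W)$ equal to $1$ near $0$, and put
$$\kappa_x(u)=\int(1-\rho(\theta))\,p(x,\theta)\,\widehat{\chi u}(\theta)\,d\theta .$$
Then $\kappa\in I^m$ by (F1), and the corresponding operator has principal symbol $p$.

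### Step 5. Products and commutators

Apply (2) to the integral (3), and compute its value and first $h$-derivative at $h=0$. Fourier inversion gives
$$\widetilde{P^Vb}\equiv\tilde a\,\tilde b-ih\,\partial_\xi\tilde a\cdot\partial_y\tilde b\pmod{h^2}. \tag{8}$$

Take $\phi=1$ near $g_0$, and put $p=\widetilde{P^V\phi}$ and $q=\widetilde{Q^V\phi}$. Formula (8) with $b=\phi$ shows that $\tilde a\equiv p$ near $g_0$. The same holds in each chart $V_j$ of (4). Apply (8) to the terms of (4) and sum over $j$. Near $g_0$ this gives
$$\widetilde{(PQ)^V\phi}\equiv pq-ih\,\partial_\xi p\cdot\partial_yq\pmod{h^2}.$$
Setting $h=0$ completes (iii).

In the scalar case, subtract the same formula for $QP$ and divide by $h$. The principal symbol of $[P,Q]$ in the chart is $-i$ times the canonical bracket $\partial_\xi p\cdot\partial_yq-\partial_\xi q\cdot\partial_yp$, taken at $h=0$.

It remains to see that $\Phi$ preserves brackets. It pulls $f\in C^\infty(M)$ back to $f\circ r$. It pulls $X\in\Gamma(A)$ back to $X^R(g)\cdot\xi$, where $X^R$ is the corresponding right-invariant vector field. The canonical brackets of these pullbacks satisfy the three relations defining the Lie–Poisson bracket. The functions $f$ and $X$ supply local coordinates on $A^*$, so the chain rule gives (iv). ∎

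## Appendix. The Poincaré–Birkhoff–Witt application

This appendix is independent of Theorems A and B. As an application, [NWX, Theorem 3] reproves Rinehart's PBW theorem [Ri] for Lie algebroids, using Pradines' theorem that every Lie algebroid integrates to a local groupoid. The integration can be replaced by the classical PBW theorem: the ordered monomials in an ordered basis of a Lie algebra form a basis of its enveloping algebra.

Let $A$ be any Lie algebroid over $M$. Give $L=C^\infty(M)\oplus\Gamma(A)$, with complex coefficients, the bracket $[f+X,g+Y]=Xg-Yf+[X,Y]$. Write $l'$ for the image of $l\in L$ in the enveloping algebra $\mathcal U$ of $L$.

Then $U(A)=\mathcal U/I$, where $I$ is the two-sided ideal generated by the span $R$ of $1'-1$ and all $(fl)'-f'l'$. Filter $U(A)$ by the number of factors from $\Gamma(A)$. The relations give a surjection
$$q:\Gamma(\operatorname{Sym}^kA)\to U_k(A)/U_{k-1}(A).$$

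**Proposition.** *The map $q$ is injective.*

*Proof.* The identity $[e,fl]=[e,f]\,l+f[e,l]$ for $e,l\in L$ gives $[e',R]\subset R$. Hence $I=R\,\mathcal U$.

Fix $x\in M$. The elements $f+X$ with $X(x)=0$ form a Lie subalgebra $L_x$, with character $\epsilon(f+X)=f(x)$. Let $J$ be the right ideal of $\mathcal U$ generated by the $l'-\epsilon(l)$ for $l\in L_x$. Since
$$(fl)'-f'l'=\big((f-f(x))l\big)'-\big(f'-f(x)\big)l',$$
we have $R\subset J$. Therefore $I\subset J$, and $U(A)$ maps linearly onto $\mathcal U/J$.

Choose sections $X_1,\dots,X_n$ whose values form a basis of $A_x$. They span a complement of $L_x$. By the classical PBW theorem, the ordered monomials $X^\alpha$ form a basis of $\mathcal U/J$.

Every $s\in\Gamma(\operatorname{Sym}^kA)$ has the form $\sum_{|\alpha|=k}c_\alpha X^\alpha+\sum_if_is_i$, with constants $c_\alpha$ and $f_i(x)=0$. Since $f_i'\,\mathcal U\subset J$, induction on $k$ shows that $U_k(A)$ maps into the span of the monomials of degree at most $k$. It also shows that $q(s)$ maps to $\sum c_\alpha X^\alpha$ modulo lower degrees. Thus $q(s)=0$ forces $s(x)=0$ for every $x$. ∎

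If $A$ comes from a local groupoid, then $q(s)$ acts as an invariant differential operator with principal symbol $i^ks$. So both maps in [NWX, Theorem 3] are bijective on the associated graded spaces, and hence are filtered isomorphisms.
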